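\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\ev}{ev}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of incompleteness\\ for $\CP^{1}$ lumps on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Slowly moving $\CP^{1}$ lumps on a flat cylinder are modelled by geodesics of
the $L^{2}$ metric on spaces of rational maps with prescribed endpoints.
Rom\~ao showed that these metrics are K\"ahler, and that they are incomplete
precisely when the degree is at least two. We give a short proof of this
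result. One straight line of rational maps serves for all degrees $n\ge 2$ and
all endpoints, and its length is bounded by integrating in time before
integrating in space. No analysis of the shrinking lump is needed. We also
obtain Rom\~ao's elliptic formula for symmetric two-lumps by direct integration.
\end{abstract}

%=====================================================================
\section{Introduction}

The adiabatic approximation of Manton \cite{Man} replaces the field equations
of slowly moving solitons by the geodesic equation on a moduli space of static
solutions. It was applied by Ward \cite{War} to the $\CP^{1}$ $\sigma$-model,
whose solitons, called lumps, are holomorphic maps from a Riemann surface to
the sphere. Lumps have no preferred size, and so one would like to know whether
they can shrink to a point in finite time. Within the approximation, this is
the question of whether the $L^{2}$ metric on the moduli space is incomplete.

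For compact surfaces, incompleteness was proved by Sadun and Speight
\cite{SadSpe}. They rescale a lump $W$ to $tW$ and let $t\to 0$. To see that
this path has finite length, they cut out a disc around each pole of $W$,
magnify it, and estimate how fast the metric grows. The infinite cylinder was
treated by Rom\~ao \cite{Rom}. Here the values $p$ and $q$ of a lump at the two
ends have infinite inertia and must be kept fixed. Theorem~6.1 of \cite{Rom}
states that the resulting moduli spaces are incomplete for every degree
$n\ge2$ and every pair $(p,q)$. Rescaling is only of use when $p=q$, and the
proof in \cite{Rom} employs three different paths, according to whether the
endpoints are equal, antipodal or neither. Along each of them the cylinder is
again cut into regions, and the metric is shown to grow at most
logarithmically. We are not aware of a later proof.

In this paper we prove the same theorem without cases, cutting or magnifying.
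The point is that any straight line $W_{t}=U+tV$ of maps satisfies
\begin{equation}\label{key}
\int \|\dot W_{t}\|^{2}\,dt\;\le\;2\pi\int_{\Sigma}|V|\,d\mu ,
\end{equation}
whatever $U$ may be. Simple poles are integrable in two dimensions, so it is
easy to make the right-hand side finite, and $U$ remains free to take care of
the endpoints. The plan of exhibiting a path of finite length that leaves the
moduli space is that of \cite{SadSpe,Rom}. Exchanging the integrations over
parameters and over space is also a familiar device: McGlade and Speight
\cite[Proposition~1]{McGSpe} used it to find the area of a family of lumps on
the sphere, and combining it with the Cauchy--Schwarz inequality is in the
spirit of the classical length--area method \cite{Ahl}. What we add is the
inequality (\ref{key}) and a line to which it applies.

The paper is arranged as follows. Section~\ref{secmodel} sets up the model. To
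keep the account independent of \cite{Rom}, we check in section~\ref{secmod}
that the metrics are regular and K\"ahler, and in section~\ref{secone} that
they are complete in degree one. The main result, Theorem~\ref{thmmain}, is
proved in section~\ref{secinc}. Section~\ref{sectwo}, which is not needed for
that proof, contains the two-lump calculation, and we close with some comments
in section~\ref{secdisc}.

%=====================================================================
\section{The model on the cylinder}\label{secmodel}

Let $\Sigma=\C/2\pi i\mathbb{Z}$, with coordinate $z=x+iy$ and area element
$d\mu=dx\,dy$. The function $w=e^{z}$ identifies $\Sigma$ with $\C^{\times}$,
and $d\mu=d^{2}w/|w|^{2}$, where $d^{2}w$ is Lebesgue measure. The target
$\CP^{1}=\C\cup\{\infty\}$ carries the metric $4|dW|^{2}/(1+|W|^{2})^{2}$ of
the unit sphere, with area form $\omega$.

A {\em lump} is a holomorphic map $W:\Sigma\to\CP^{1}$ of finite energy, the
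energy being the area of the image counted with multiplicity. By Picard's
great theorem, an essential singularity at $w=0$ or $w=\infty$ would make this
area infinite. Lumps are therefore just the rational functions of $w$, and we
speak of an {\em $n$-lump} if the degree is $n$. The values at $w=0$ and
$w=\infty$ are the {\em endpoints}. We write $\M_{n}^{(p,q)}$ for the space of
$n$-lumps whose endpoints are $p$ and $q$, in this order. The $L^{2}$ metric
$\gamma$ on this space assigns to a velocity $\dot W$ twice its kinetic
energy,
\begin{equation}\label{norm}
\gamma(\dot W,\dot W)=\|\dot W\|^{2}
=\int_{\Sigma}\frac{4|\dot W|^{2}}{(1+|W|^{2})^{2}}\,d\mu .
\end{equation}
We take $n\ge1$ throughout. In degree zero the spaces have at most one point,
and negative degrees (antiholomorphic maps) are reduced to positive ones by
the reflection $z\mapsto\bar z$.

A rotation $R$ of the target is a M\"obius transformation, and $W\mapsto
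R\circ W$ identifies $\M_{n}^{(p,q)}$ with $\M_{n}^{(Rp,Rq)}$, preserving
(\ref{norm}). We can rotate both endpoints away from $\infty$ and then
multiply by a phase. Hence there is no loss of generality in assuming from now
on that
\begin{equation}\label{normalise}
p,q\in\C,\qquad \delta:=q-p\in[0,\infty[\,.
\end{equation}

%=====================================================================
\section{The moduli spaces and their metrics}\label{secmod}

Since the endpoints are finite, each $W\in\M_{n}^{(p,q)}$ is uniquely a
quotient $B/A$ of coprime polynomials of the form
\begin{equation}\label{AB}
A=w^{n}+\sum_{k=0}^{n-1}a_{k}w^{k},\qquad
B=qw^{n}+\sum_{k=1}^{n-1}b_{k}w^{k}+pa_{0}.
\end{equation}
Conversely, if such $A$ and $B$ are coprime, then $a_{0}\neq0$ and
$B/A\in\M_{n}^{(p,q)}$. The coordinates
$\zeta=(a_{0},\dots,a_{n-1},b_{1},\dots,b_{n-1})$ thus identify
$\M_{n}^{(p,q)}$ with the open subset of $\C^{2n-1}$ on which the resultant of
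$A$ and $B$ is nonzero. This is the complex structure used in \cite{Rom}.

The next statement is Theorem~3.3 of \cite{Rom}. The proof follows the
standard argument for compact surfaces \cite{Rub,Spe}.

\begin{theorem}\label{thmkaehler}
Formula (\ref{norm}) defines a smooth K\"ahler metric on $\M_{n}^{(p,q)}$.
\end{theorem}

\begin{proof}
For any tangent vector $\dot\zeta$, the polynomial $A\dot B-B\dot A$ has
degree at most $2n-1$ and vanishes at $w=0$, by (\ref{AB}). Writing it as
$wP$, with $\deg P\le 2n-2$, we have
\[
\|\dot W\|^{2}=\int_{\C}\frac{4|P|^{2}}{(|A|^{2}+|B|^{2})^{2}}\,d^{2}w .
\]
In the coordinate $\xi=1/w$ the integral has the same form, with $A,B,P$
replaced by the polynomials $\xi^{n}A(1/\xi)$, $\xi^{n}B(1/\xi)$,
$\xi^{2n-2}P(1/\xi)$. The denominator has no zeros in either chart. So we are
integrating a smooth density on the compact Riemann sphere, depending smoothly
on $\zeta$. It follows that $\gamma$ is finite and smooth, and that we may
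differentiate under the integral sign.

The form $\gamma$ is hermitian because $P$ is complex linear in $\dot\zeta$.
If $\|\dot W\|=0$, then $A\dot B=B\dot A$, so $A$ divides $\dot A$. As
$\deg\dot A<n$, this gives $\dot A=0$ and then $\dot B=0$; thus $\gamma$ is
positive definite. Its $(1,1)$-form is $\int_{\Sigma}(\ev_{z}^{*}\omega)\,d\mu$,
where $\ev_{z}$ is the holomorphic map $W\mapsto W(z)$. This form is closed,
since each $\ev_{z}^{*}\omega$ is.
\end{proof}

%=====================================================================
\section{Lumps of degree one}\label{secone}

For $n=1$, the polynomials (\ref{AB}) are coprime if and only if
$(q-p)a_{0}\ne0$. In particular $\M_{1}^{(p,p)}$ is empty. The other spaces
are described as follows (cf.\ \cite[Proposition~5.1]{Rom}).

\begin{proposition}\label{propone}
If $p\ne q$, then $\M_{1}^{(p,q)}$ is a copy of $\Sigma$ with the flat metric
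$4\pi|dc|^{2}$. In particular, it is complete.
\end{proposition}

\begin{proof}
Put $a_{0}=e^{c}$ with $c\in\Sigma$. Then $W(z)=F(z-c)$, where
$F(z)=(qe^{z}+p)/(e^{z}+1)$ maps $\Sigma$ bijectively onto
$\CP^{1}-\{p,q\}$. Hence
$\|\dot W\|^{2}=|\dot c|^{2}\int_{\Sigma}F^{*}\omega=4\pi|\dot c|^{2}$.
\end{proof}

%=====================================================================
\section{Incompleteness in higher degree}\label{secinc}

We need just one estimate, which concerns a single point moving along a
straight line in $\C$.

\begin{lemma}\label{lemline}
For all $u,v\in\C$,
\[
\int_{\R}\frac{4|v|^{2}}{(1+|u+tv|^{2})^{2}}\,dt\le 2\pi|v| .
\]
\end{lemma}

\begin{proof}
We may assume $v\ne0$. With $s=|v|\,(t+\Rea(u/v))$ we have $|u+tv|\ge|s|$, so
the integral is at most $|v|\int_{\R}4(1+s^{2})^{-2}\,ds=2\pi|v|$.
\end{proof}

\begin{theorem}\label{thmmain}
Let $n\ge2$ and let $p,q\in\CP^{1}$ be arbitrary. Then
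$(\M_{n}^{(p,q)},\gamma)$ is incomplete.
\end{theorem}

\begin{proof}
With the normalisation (\ref{normalise}), consider the line
\begin{equation}\label{path}
W_{t}=\frac{qw^{n}-tw-p}{w^{n}-1}=U+tV,\qquad
U=\frac{qw^{n}-p}{w^{n}-1},\quad V=\frac{w}{1-w^{n}} .
\end{equation}
As $n\ge2$, its denominator and numerator have the form (\ref{AB}), with
$b_{1}=-t$. At an $n$th root of unity $\eta$ the numerator equals
$\delta-t\eta$. This is nonzero if $t>\delta$, and it vanishes if $t=\delta$
and $\eta=1$. So $W_{t}$ lies in $\M_{n}^{(p,q)}$ for $t>\delta$, while as
$t\to\delta^{+}$ its coordinates tend to a point of $\C^{2n-1}$ outside
$\M_{n}^{(p,q)}$.

Let $L$ be the length of the path for $t\in\,]\delta,\delta+1]$. By the
Cauchy--Schwarz inequality, Tonelli's theorem and Lemma~\ref{lemline},
\begin{align*}
L^{2}\le\int_{\delta}^{\delta+1}\|\dot W_{t}\|^{2}\,dt
&=\int_{\Sigma}\int_{\delta}^{\delta+1}
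  \frac{4|V|^{2}}{(1+|U+tV|^{2})^{2}}\,dt\,d\mu\\
&\le 2\pi\int_{\Sigma}|V|\,d\mu
 =2\pi\int_{\C}\frac{d^{2}w}{|w(1-w^{n})|}.
\end{align*}
The last integral is finite, because $w(1-w^{n})$ has simple zeros and degree
greater than two. Therefore $(W_{\delta+1/k})_{k\ge1}$ is a Cauchy sequence
with no limit in $\M_{n}^{(p,q)}$.
\end{proof}

In the last step we used the fact that a riemannian distance induces the
topology of the manifold. By the Hopf--Rinow theorem, which says that metric
and geodesic completeness are equivalent \cite[Chapter~7]{Car}, each of these
spaces also contains a geodesic that ceases to exist after a finite time.

\begin{remark}
The derivation of (\ref{key}) made no use of the geometry of $\Sigma$, so it
also gives the theorem of \cite{SadSpe}. Let $W$ be a nonconstant lump on a
compact surface. As noted in \cite{SadSpe}, a target rotation makes all the
poles of $W$ simple. Then $|W|$ is integrable, and (\ref{key}) with $U=0$ and
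$V=W$ shows that the path $tW$, $0<t\le1$, has finite length. It does not
converge as $t\to0$, since its pointwise limit is discontinuous.
\end{remark}

%=====================================================================
\section{Symmetric lumps of degree two}\label{sectwo}

For $n=2$ and $p=q=0$, the line (\ref{path}) is $W_{t}=-t/(2\sinh z)$. Up to a
translation, it lies on the totally geodesic surface
$\{\alpha\sech z:\alpha\in\C^{\times}\}\subset\M_{2}^{(0,0)}$ studied in
\cite[Section~7.1]{Rom}. By (\ref{norm}), the metric on this surface is
$I(|\alpha|)\,|d\alpha|^{2}$, where
\[
I(a)=\int_{\Sigma}\frac{4|\cosh z|^{2}}{(|\cosh z|^{2}+a^{2})^{2}}\,d\mu .
\]
This function was found in \cite{Rom} by introducing a regulator and
continuing a tabulated integral analytically. We can avoid both steps. Let $K$
and $E$ be the complete elliptic integrals with modulus $k$, and let
$k'=\sqrt{1-k^{2}}$. We shall use the standard identities \cite{ByrFri}
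\begin{equation}\label{landen}
K(k)=\frac{2}{1+k'}\,K\!\left(\frac{1-k'}{1+k'}\right),\qquad
\frac{dK}{dk'}=\frac{k'^{2}K-E}{k'k^{2}} .
\end{equation}

\begin{proposition}
With $k'=\min(a^{2},a^{-2})$,
\[
I(a)=\frac{8\pi}{a^{4}-1}\times
\begin{cases}
E(k)-K(k), & 0<a<1,\\
a^{2}E(k)-a^{-2}K(k), & a>1,
\end{cases}
\]
and $I(1)=2\pi^{2}$.
\end{proposition}

\begin{proof}
Put $s=a^{2}$ and $G(s)=\int_{\Sigma}(|\cosh z|^{2}+s)^{-1}d\mu$. The integrand
and its $s$-derivative decay exponentially in $x$, uniformly in $s$, so
$I=4\,(sG)'$. Since $|\cosh z|^{2}=\sinh^{2}x+\cos^{2}y$ and
$\int_{0}^{2\pi}(b+\cos^{2}y)^{-1}dy=2\pi/\sqrt{b(b+1)}$ for $b>0$, we get
\begin{align*}
G(s)&=8\pi\int_{0}^{\infty}\frac{dx}{\sqrt{(\cosh 2x+2s)^{2}-1}}\\
&=4\pi\int_{1+s}^{\infty}
  \frac{dr}{\sqrt{(r^{2}-(1+s)^{2})(r^{2}-(1-s)^{2})}}
 =\frac{4\pi}{1+s}\,K\!\left(\frac{|1-s|}{1+s}\right),
\end{align*}
by the substitutions $r=\cosh 2x+s$ and $r=(1+s)/\sin\theta$. The first
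identity in (\ref{landen}) turns this into $sG=2\pi sK(k)$ for $s<1$ and
$sG=2\pi K(k)$ for $s>1$. The second identity then gives the stated
derivatives, and the value at $a=1$ follows by continuity.
\end{proof}

%=====================================================================
\section{Discussion}\label{secdisc}

Theorem~\ref{thmkaehler}, Proposition~\ref{propone} and Theorem~\ref{thmmain}
together recover the result of \cite{Rom} in full: each nonempty
$\M_{n}^{(p,q)}$ with $n\ge1$ is a K\"ahler manifold, and it is complete if
and only if $n=1$.

The formula of section~\ref{sectwo} shows why the order of integration
matters. It gives $I(a)\sim16\pi\log(1/a)$ as $a\to0$. Thus the speed
$\|\dot W_{t}\|$ can be unbounded at collapse, and a proof that works at fixed
time has to control this divergence. Seen from a fixed point $z$ of space,
however, nothing singular happens. Away from the poles, the value $W_{t}(z)$
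runs at most once around a circle on the unit sphere, at a speed not exceeding
$2|V(z)|$. Up to the constant, this is the content of Lemma~\ref{lemline}.

The price of this simplicity is that we learn less about the rate of collapse.
Our argument bounds the length of the part $]\delta,\delta+\varepsilon]$ of
the path by a multiple of $\sqrt{\varepsilon}$, whereas the estimates of
\cite{Rom} give a multiple of $\varepsilon\sqrt{\log(1/\varepsilon)}$ for the
paths considered there. For the question of completeness, the weaker bound is
enough.

%=====================================================================
\end{document}
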